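\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\tmax}{\theta_{\max}}
\newcommand{\be}{\bar{\epsilon}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Gauss-Markov Sources at Every Distortion and Every Excess-Distortion Probability: A Uniform Coding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tian and Kostina found the dispersion of the nonstationary Gauss-Markov source for a fixed excess-distortion probability $\epsilon$ and a fixed distortion $d<\dmax$. We replace their expansion by a bound that holds for every Gaussian vector, every blocklength $n$, every $d$ and every $\epsilon$. Let $L$ be the least mutual information at which the reverse waterfilling test channel exceeds distortion $d$ with probability at most $\epsilon$. Then the logarithm of the minimum code size lies between $L$ and $L+2\log n+O(\log\log n)$, with an absolute implied constant. The coefficient $2$ is optimal. Under a nondegeneracy condition, we determine the gap up to an additive constant. For the Gauss-Markov source, this gives the moderate deviations, as well as the excess-distortion and strong converse exponents together with the exact order of their prefactors. It also gives the minimum code size up to a constant factor for $d\geq\dmax$. At $d=\dmax$, a term of order $n^{1/6}$ appears in the expansion.
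\end{abstract}

\begin{IEEEkeywords}
Lossy compression, finite blocklength, Gaussian sources with memory, unstable processes, error exponents, covering of ellipsoids.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Overview}
\IEEEPARstart{L}{et} $X$ be a random vector in $\R^n$. Denote by $\epsilon^\star(n,d,M)$ the infimum of $\PP[\min_j\|X-y_j\|^2>nd]$ over all codebooks $y_1,\ldots,y_M\in\R^n$. Denote by $M^\star(n,d,\epsilon)$ the size of the smallest codebook for which this probability is at most $\epsilon$. Our main example is $X=(U_1,\ldots,U_n)$, where $U_0=0$,
\begin{align}
U_i=aU_{i-1}+Z_i,\quad i\geq1, \label{eq:model}
\end{align}
and the $Z_i$ are i.i.d. $\mathcal N(0,\sigma^2)$. For $a>1$, Tian and Kostina~\cite[Ths. 5--7]{TK21} proved that
\begin{align}
\log M^\star(n,d,\epsilon)=n\R_U(d)+\sqrt{n\V_U(d)}\,Q^{-1}(\epsilon)+O\left(\frac{\sqrt n}{\log n}\right), \label{eq:TK}
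\end{align}
where $\R_U$ is the rate-distortion function and $\V_U$ is the informational dispersion. Ta\c{s}\c{c}\i{} and Kostina~\cite{TaK26} reduced the remainder to $O(\log n)$ and treated general Gaussian autoregressive sources. In both works the source, the distortion and the probability $\epsilon$ stay fixed as $n$ grows, and the distortion is restricted to a nondegenerate range.

We remove these restrictions. For any Gaussian vector, let $W_r$ be the squared error of the reverse waterfilling test channel that carries $r$ nats. It is an explicit weighted sum of $\chi^2$ variables. Let $L$ be the least $r$ with $\PP[W_r>nd]\leq\epsilon$. Our main result, Theorem~\ref{thm:main}, states that
\begin{align}
L\leq\log M^\star(n,d,\epsilon)\leq L+2\log n+2\log\log(n+2)+C, \label{eq:main}
\end{align}
where $C$ is an absolute constant. It also states that the coefficient of $\log n$ cannot be lowered.

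Away from degenerate cases the gap in~\eqref{eq:main} is smaller, and Theorem~\ref{thm:sharp} finds it up to $O(1)$. Section~\ref{sec:GM} evaluates these results for the source~\eqref{eq:model} in three regimes: subexponentially small $\epsilon$, exponentially small $\epsilon$ or $1-\epsilon$, and $d\geq\dmax$.

\subsection{Motivations}
An expansion at fixed $\epsilon$ does not say how small $\epsilon$ may be at a given blocklength. It also gives no information when $a$ is close to $1$, or $d$ is close to $\dmax$, on a scale that depends on $n$. The range $d\geq\dmax$ matters for an unstable source, since the required rate there is $\log a$ and not zero. A bound with absolute constants covers all these situations at once.

\subsection{Notations}
Logarithms are natural, $x^+=\max(x,0)$, and $\log^+x=(\log x)^+$. The standard Gaussian tail function is $Q$, and $N_1,N_2,\ldots$ are i.i.d. standard Gaussian variables. We put $D=nd$ and write $\cB(y)$ for the closed Euclidean ball with center $y$ and radius $\sqrt D$. The positive constants $c$ and $C$ may change from line to line. The relation $f\asymp g$ means $cg\leq f\leq Cg$.

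\section{Previous Works}

\subsection{Nonasymptotic Rate-distortion Theory}
The dispersion of memoryless sources is due to Ingber and Kochman~\cite{IK11} and to Kostina and Verd\'u~\cite{KV12}. Third-order terms for discrete memoryless sources are studied in~\cite{Tan26}. Gray~\cite{Gray70} found the rate-distortion function of~\eqref{eq:model}. Its dispersion was found in~\cite{TK19} for $|a|<1$ and in~\cite{TK21} for $|a|>1$. The closest result to ours is that of~\cite{TaK26}. It has remainder $O(\log n)$ at fixed $\epsilon$, and it assumes that the dispersion is bounded away from zero and that certain moments and a curvature are bounded.

For vanishing $\epsilon$, Marton~\cite{Marton74} found the excess-distortion exponent of discrete memoryless sources, and Ihara and Kubo~\cite{IhK00} found that of Gaussian memoryless sources. Tan~\cite{Tan12} treated moderate deviations for both.

For i.i.d. Gaussian vectors, Kostina and Verd\'u~\cite{KV12} gave bounds of the same form as~\eqref{eq:main}, using a volume argument and Rogers' covering of a ball. Our converse reduces to theirs in that case. Its proof combines their hypothesis testing method~\cite[Th. 8]{KV12} with Anderson's inequality~\cite{Anderson55}. The additional step is a choice of reference measure for which the bound can be evaluated exactly for every covariance.

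\subsection{Coverings by Equal Balls}
Rogers~\cite{Rogers63} showed that a ball can be covered by smaller equal balls with a polynomial loss over the volume bound. Coxeter, Few and Rogers~\cite{CFR59} showed that a covering of $\R^n$ by equal balls has density at least of order $n$. For ellipsoids, Dumer, Pinsker and Prelov~\cite{DPP04} and Dumer~\cite{Dumer06} identified the leading term of the logarithm of the covering number, under growth conditions on the axes.

Theorem~\ref{thm:cover} below bounds the remainder for all ellipsoids. Its upper bound uses Rogers' method of random placement followed by filling the holes~\cite{Rogers57}. The centers are drawn from a mixture distribution, as in universal lossy coding~\cite{KZ02}. Its lower bound adapts the simplex argument of~\cite{CFR59} to balls of unequal radii.

\section{Nonasymptotic Bounds for Gaussian Vectors}

\subsection{Reverse Waterfilling}
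Translations and rotations do not affect $M^\star$, and a degenerate Gaussian vector may be restricted to its support. We therefore take $X$ to have independent coordinates $X_i\sim\mathcal N(0,\sigma_i^2)$ with $\sigma_1\geq\cdots\geq\sigma_n>0$. For $r\geq0$, the water level $\theta\in(0,\sigma_1^2]$ is the solution of
\begin{align}
r=\frac12\sum_{i=1}^n\log^+\frac{\sigma_i^2}{\theta}. \label{eq:water}
\end{align}
Define
\begin{align}
b_i=\min\left(1,\frac{\theta}{\sigma_i^2}\right),\qquad d_i=\min(\theta,\sigma_i^2),\qquad \Psi_r(x)=\sum_{i=1}^nb_ix_i^2,\qquad W_r=\Psi_r(X).
\end{align}
The variable $W_r$ has the law of $\sum_id_iN_i^2$, which is the squared error of the optimal test channel with mutual information $r$. The function $\be(r)=\PP[W_r>nd]$ is continuous and decreases strictly to zero. Put
\begin{align}
L=L(n,d,\epsilon)=\min\{r\geq0\colon\be(r)\leq\epsilon\}.
\end{align}

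\subsection{Uniform Coding Theorem}

\begin{theorem}[Uniform coding theorem]\label{thm:main}
There is an absolute constant $C$ such that~\eqref{eq:main} holds for every $n\geq1$, every Gaussian vector in $\R^n$, every $d>0$ and every $\epsilon\in(0,1)$. For every $n$, there are a Gaussian vector in $\R^n$ and a pair $(d,\epsilon)$ with
\begin{align}
\log M^\star(n,d,\epsilon)\geq L+2\log n-C. \label{eq:worst}
\end{align}
\end{theorem}

The theorem rests on a converse and a covering bound.

\begin{theorem}[Converse]\label{thm:converse}
For all $y_1,\ldots,y_M\in\R^n$ and all $D>0$,
\begin{align}
\PP\Big[\min_{j}\|X-y_j\|^2>D\Big]\geq\PP[W_{\log M}>D]. \label{eq:dom}
\end{align}
\end{theorem}

Thus the error of any quantizer stochastically dominates the error of the test channel at the same rate. Integrating~\eqref{eq:dom} over $D$ gives Shannon's converse for average distortion. For $n=1$, the bound is attained by $M$ adjacent intervals placed symmetrically about the origin. The proof is in Appendix~\ref{app:converse}.

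\begin{theorem}[Covering of ellipsoids]\label{thm:cover}
Let $\cE\subset\R^n$ be an ellipsoid whose semiaxes are all at least $1$ and have product $e^r$. The least number $\mathsf N(\cE)$ of closed unit balls that cover $\cE$ satisfies
\begin{align}
\mathsf N(\cE)\leq Cn^2\log^2(n+2)\,e^r, \label{eq:coverup}
\end{align}
where $C$ is an absolute constant. For every $n\geq2$, some such ellipsoid satisfies
\begin{align}
\mathsf N(\cE)\geq\frac{\lfloor n/2\rfloor^2}{27}\,e^r. \label{eq:coverlow}
\end{align}
\end{theorem}

Theorems~\ref{thm:cover} and~\ref{thm:main} are proved in Appendix~\ref{app:cover}.

\subsection{The Gap up to a Constant}
The example behind~\eqref{eq:worst} has $\epsilon$ so small that a whole ellipsoid must be covered. In less extreme cases, the gap is governed by the effective number of coded components,
\begin{align}
\kappa=\kappa(r)=\sum_{i=1}^n\bar b_i,\qquad \bar b_i=1-b_i.
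\end{align}
Given $r$ and $d$, let $\tau>0$ be the unique number for which
\begin{align}
\sum_{i=1}^n\tau_i=nd,\qquad\text{where}\quad\frac1{\tau_i}=\frac1\tau+\left(\frac1{\sigma_i^2}-\frac1\theta\right)^+. \label{eq:tau}
\end{align}
The ratio $\tau/\theta$ measures the exponential tilt that moves the mean of $W_r$ to $nd$.

\begin{definition}[Regular rate]\label{def:reg}
Let $\eta\in(0,1)$. We call $r$ $\eta$-regular at distortion $d$ if
\begin{enumerate}
\item at least $\eta n$ of the $\sigma_i^2$ lie in $[\eta\theta,\theta/\eta]$;
\item $\eta\leq\tau/\theta\leq1/\eta$;
\item $\kappa\geq\log^3n$.
\end{enumerate}
\end{definition}

These conditions allow $\be(r)$ or $1-\be(r)$ to be exponentially small in $n$. They put no upper bound on $\sigma_1$.

\begin{theorem}\label{thm:sharp}
For each $\eta\in(0,1)$ there are constants $c,C,n_0$ such that, if $n\geq n_0$ and $r$ is $\eta$-regular at distortion $d$, then
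\begin{align}
\epsilon^\star(n,d,M)&>\be(r)&&\text{for }M\leq c\sqrt\kappa\,e^r, \label{eq:sharpconv}\\
\epsilon^\star(n,d,M)&\leq\be(r-1)&&\text{for }M\geq C\sqrt\kappa\,e^r. \label{eq:sharpach}
\end{align}
If $L$ and $L+1$ are both $\eta$-regular, then
\begin{align}
\log M^\star(n,d,\epsilon)=L+\tfrac12\log\kappa(L)+O(1), \label{eq:sharp}
\end{align}
where the implied constant depends only on $\eta$.
\end{theorem}

The proof is in Appendix~\ref{app:sharp}.

\section{The Gauss-Markov Source}\label{sec:GM}

\subsection{Rate-distortion Function and Dispersion}
Fix $a>0$ and $\sigma^2>0$ in~\eqref{eq:model}. Negative $a$ reduces to this case by changing the sign of every other sample. Write $\av{f}=\frac1\pi\int_0^\pi f(w)\,dw$, and let
\begin{align}
S(w)=\frac{\sigma^2}{1+a^2-2a\cos w},\qquad S_\theta=\min(\theta,S),\qquad \mathsf D(\theta)=\av{S_\theta},\qquad \mathsf R(\theta)=\frac12\Big\langle\log\frac{\sigma^2}{S_\theta}\Big\rangle.
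\end{align}
Put $\tmax=\sigma^2/(1-a)^2$ and $\dmax=\av S=\sigma^2/|1-a^2|$. Both are infinite when $a=1$. For $d=\mathsf D(\theta)$ with $\theta\leq\tmax$, the quantities in~\eqref{eq:TK} are~\cite{Gray70,TK21}
\begin{align}
\R_U(d)=\mathsf R(\theta),\qquad \V_U(d)=\frac{\av{S_\theta^2}}{2\theta^2}.
\end{align}
For $d\geq\dmax$ one has $\R_U(d)=\log^+a$. The theorems of this section are proved in Appendix~\ref{app:GM}. Their constants may depend on the parameters that are held fixed.

\subsection{Moderate Deviations}

\begin{theorem}\label{thm:moderate}
Fix $a>0$ and $d\in(0,\dmax)$. There is $c>0$ such that, uniformly over all $\epsilon$ for which $z=Q^{-1}(\epsilon)$ satisfies $|z|\leq c\sqrt n$,
\begin{align}
\log M^\star(n,d,\epsilon)=n\R_U(d)+\sqrt{n\V_U(d)}\,z+\tfrac12\log n+O(1+z^2).
\end{align}
\end{theorem}

This contains~\eqref{eq:TK}. It shows that the same dispersion governs every sequence $\epsilon_n\to0$ that decays subexponentially.

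\subsection{Large Deviations}
For $R>\log^+a$, let $\theta$ solve $\mathsf R(\theta)=R$, and define
\begin{align}
E(R,d)=\max_{\alpha<1/(2\theta)}\Big\{\alpha d+\tfrac12\av{\log(1-2\alpha S_\theta)}\Big\},\qquad \varrho=\frac{2\alpha^\star\theta}{1-2\alpha^\star\theta}, \label{eq:exponent}
\end{align}
where $\alpha^\star$ is the maximizer.

\begin{theorem}\label{thm:large}
Fix $a>0$, $d>0$ and $R>\log^+a$, and let $\epsilon_n^\star=\epsilon^\star(n,d,\lceil e^{nR}\rceil)$. Then
\begin{align}
\epsilon_n^\star&\asymp n^{(\varrho-1)/2}e^{-nE(R,d)}&&\text{if }R>\R_U(d),\\
1-\epsilon_n^\star&\asymp n^{(\varrho-1)/2}e^{-nE(R,d)}&&\text{if }R<\R_U(d).
\end{align}
\end{theorem}

\subsection{At and Above the Maximum Distortion}

\begin{theorem}\label{thm:dmax}
Fix $a>1$, $d\geq\dmax$ and $\epsilon\in(0,1)$. Put $u=\sqrt{\V_U(\dmax)}\,Q^{-1}(\epsilon)$ and $\gamma=a/(a-1)^2$. Then
\begin{align}
\log M^\star(n,d,\epsilon)=n\log a+O(1)+
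\begin{cases}
u\sqrt n+\frac35(9\pi^2\gamma)^{1/3}u^{5/3}n^{1/6}+\frac14\log n,&d=\dmax,\ \epsilon<\frac12,\\
0,&d=\dmax,\ \epsilon=\frac12,\\
-\frac14\log n,&d=\dmax,\ \epsilon>\frac12,\\
-\frac12\log n,&d>\dmax.
\end{cases}
\end{align}
\end{theorem}

\begin{remark}
For $\epsilon\neq\frac12$, the Gaussian approximation with remainder $O(\log n)$ is therefore false at $d=\dmax$. The approximation by $L$ remains valid there.
\end{remark}

\section{Conclusion}
The reverse waterfilling test channel determines the minimum code size of every Gaussian vector up to a factor $O(n^2\log^2n)$, for all $d$ and $\epsilon$. A factor of order $n^2$ does occur. We have not closed the remaining factor $\log^2n$. Theorem~\ref{thm:sharp} is accurate to a constant factor, but it requires Definition~\ref{def:reg} and does not identify the constant.

\appendices

\section{Converse Proof}\label{app:converse}

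\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $P$ be the law of $X$. Fix $r\geq0$, and put $\cE_r=\{\Psi_r\leq D\}$ and $d\nu=e^{\Psi_r/(2\theta)}dP$. The Lebesgue density of $\nu$ is a constant multiple of
\begin{align}
h(x)=\exp\Big(-\frac12\sum_i\big(\sigma_i^{-2}-\theta^{-1}\big)^+x_i^2\Big). \label{eq:h}
\end{align}
The ellipsoid $\cE_r$ is the image of $\cB(0)$ under the map $x_i\mapsto x_i/\sqrt{b_i}$. This map has determinant $e^r$, and it moves only coordinates on which $h$ does not depend. Hence $\nu(\cE_r)=e^r\nu(\cB(0))$. For any Borel set $\cA$ with $\nu(\cA)\leq e^r\nu(\cB(0))$, it follows that
\begin{align}
P(\cA)-P(\cE_r)=\int(1_{\cA}-1_{\cE_r})e^{-\Psi_r/(2\theta)}d\nu\leq e^{-D/(2\theta)}\big(\nu(\cA)-\nu(\cE_r)\big)\leq0. \label{eq:NP}
\end{align}

The function $y\mapsto\nu(\cB(y))$ is a convolution of two even log-concave functions. It is therefore even and log-concave, so it is largest at $y=0$. This is a case of Anderson's inequality. Now apply~\eqref{eq:NP} with $r=\log M$ and $\cA=\bigcup_j\cB(y_j)$.
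\end{proof}

We will need a second consequence of~\eqref{eq:NP}.

\begin{lemma}\label{lem:shift}
For $r\geq1$, we have $\PP[W_r>e^{-2/n}D]\leq\PP[W_{r-1}>D]$.
\end{lemma}

\begin{proof}
The set $\cA=\{\Psi_{r-1}\leq D\}$ is the image of the centered ball of squared radius $e^{-2/n}D$ under a diagonal map with entries at least $1$ and determinant $e^r$. Since $h$ is nonincreasing in each $|x_i|$, the measure $\nu(\cA)$ is at most $e^r$ times the measure of that ball. Apply~\eqref{eq:NP} with $e^{-2/n}D$ in place of $D$.
\end{proof}

\section{Covering Proofs}\label{app:cover}

\subsection{The Probability of a Distortion Ball}
In this subsection $b_1,\ldots,b_n\in(0,1]$ are arbitrary. As before, $\bar b_i=1-b_i$, $\kappa=\sum_i\bar b_i$, $\Psi(x)=\sum_ib_ix_i^2$ and $e^{-r}=\prod_i\sqrt{b_i}$. For $s>0$, let $\Pi_s$ be the product of the laws $\mathcal N(0,s^2\bar b_i/b_i)$. Given a probability density $\varphi$ on $\R$, let $\Pi$ be the mixture of the $\Pi_s$ in which $\log s$ has density $\varphi$.

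\begin{lemma}\label{lem:ball}
Suppose that $\kappa\geq36$, $\Psi(x)\leq D$ and $q=D-\sum_ib_i^2x_i^2>0$. Then
\begin{align}
\Pi(\cB(x))\geq\frac{e^{-r}}{30\kappa}\exp\left(\frac{\kappa(D-\Psi(x))}{50q}\right)\inf_{|t|\leq9/\sqrt\kappa}\varphi\Big(\frac12\log\frac q\kappa+t\Big).
\end{align}
\end{lemma}

\begin{proof}
Let $Y\sim\Pi_s$, and weight its law by $e^{-\|x-Y\|^2/(2s^2)}$. Completing squares shows that the weighted measure has mass $e^{-r-\Psi(x)/(2s^2)}$. After normalization, the coordinates of $x-Y$ under it are independent $\mathcal N(b_ix_i,s^2\bar b_i)$. Therefore
\begin{align}
\Pi_s(\cB(x))=e^{-r}e^{(D-\Psi(x))/(2s^2)}\,\E\Big[e^{-(D-g(s))/(2s^2)}1\{g(s)\leq D\}\Big], \label{eq:ballid}
\end{align}
where
\begin{align}
g(s)=D-q+2As+Bs^2,\qquad A=\sum_ib_i\bar b_i^{1/2}x_iN_i,\qquad B=\sum_i\bar b_iN_i^2.
\end{align}
We have $\E A^2\leq\sum_ib_i\bar b_ix_i^2\leq q$, $\E B=\kappa$ and $\operatorname{Var}B\leq2\kappa$. By Chebyshev's inequality and the symmetry $N\mapsto-N$, the event
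\begin{align}
\{-2\sqrt q\leq A\leq0,\ |B-\kappa|\leq3\sqrt\kappa\} \label{eq:event}
\end{align}
has probability at least $\frac12(1-\frac14-\frac29)>\frac14$.

On this event $\kappa/2\leq B\leq3\kappa/2$, and the positive root $s_*$ of $g(s)=D$ satisfies
\begin{align}
\sqrt{q/B}\leq s_*\leq\sqrt{q/B}\,\big(1+4/\sqrt B\big).
\end{align}
Let $s\in[e^{-1/\kappa}s_*,s_*]$. Then $|\log s-\frac12\log(q/\kappa)|\leq9/\sqrt\kappa\leq\frac32$, so $2s^2\leq50q/\kappa$. Since $g$ is convex, $g(0)<D$ and $A\leq0$, we also have
\begin{align}
0\leq D-g(s)\leq2Bs_*(s_*-s)\leq3s_*^2\leq4s^2.
\end{align}
Integrate~\eqref{eq:ballid} against $\varphi$ and exchange the integral with the expectation. Keep only the event~\eqref{eq:event} and the above range of $\log s$, which has length $1/\kappa$. The lemma follows because $4e^2<30$.
\end{proof}

\subsection{Proof of the Upper Bound~\eqref{eq:coverup}}
We may assume $n\geq100$, since we can add semiaxes of length $1$ and then project the covering. Write $\cE=\{\sum_ib_ix_i^2\leq1\}$. Apply Lemma~\ref{lem:ball} to the coefficients $b_i'=(1-40/n)b_i$, with $D=(1-1/n)^2$ and with $\varphi$ uniform on $[-\log n-2,2]$.

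These coefficients have $40\leq\kappa'\leq n$ and $r'\leq r+40$. Every $x\in\cE$ has $\Psi'(x)\leq1-40/n$, and hence $38/n\leq q\leq1$. So $\frac12\log(q/\kappa')\in[-\log n,0]$, and
\begin{align}
\Pi(\cB(x))\geq p=\frac{ce^{-r}}{n\log n}\qquad\text{for all }x\in\cE.
\end{align}

Take a maximal $1/n$-separated subset of $\cE$. Since $\cE$ contains the unit ball, comparing volumes shows that this net has at most $(3n)^ne^r$ points. Draw $\lceil n\log(3n)/p\rceil$ independent centers from $\Pi$. The expected number of net points farther than $1-1/n$ from all centers is at most $e^r$. Fix an outcome with at most $e^r$ such points, and add them as centers. The unit balls around the resulting centers cover $\cE$. \qed

\subsection{A Simplex Bound for Unequal Balls}
Let $\omega_k$ be the volume of the unit ball of $\R^k$.

\begin{lemma}\label{lem:simplex}
Let $\Omega\subset\R^k$ be a bounded Borel set. Suppose that finitely many closed balls, with centers $v_j$ and radii $\rho_j\leq1$, cover all points within distance $3$ of $\Omega$. Then, for every $\rho>0$,
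\begin{align}
\sum_jw_j\geq\frac{(k+1)\vol(\Omega)}{e^{3/2}\omega_k\rho^k},\qquad\text{where}\quad w_j=\exp\Big(\frac k2\Big(\frac{\rho_j^2}{\rho^2}-1\Big)\Big).
\end{align}
\end{lemma}

\begin{proof}
The convex hull of the centers contains a neighborhood of $\Omega$, since otherwise a separating hyperplane would give an uncovered point. Lift $v_j$ to $(v_j,\|v_j\|^2-\rho_j^2)\in\R^{k+1}$. Project the lower facets of the convex hull of the lifted points to $\R^k$, and triangulate each projection using its vertices. This gives simplices with disjoint interiors that cover $\Omega$. For each simplex, the hyperplane of its facet provides $z\in\R^k$ and $\beta\in\R$ such that
\begin{align}
\|v_j-z\|^2-\rho_j^2\geq\beta\quad\text{for all }j, \label{eq:power}
\end{align}
with equality at the vertices of the simplex.

Consider a simplex $T$ that contains a point $p\in\Omega$. By convexity, $t=\|p-z\|$ satisfies $t^2\leq\beta+1$. Suppose $t>3$. The point of the segment $[p,z]$ at distance $3$ from $p$ is covered, so some center is within $t-2$ of $z$. Then~\eqref{eq:power} gives $t^2-1\leq(t-2)^2$, which is false. Hence $t\leq3$, so $z$ is covered and $\beta\leq0$. Number the vertices of $T$ as $v_0,\ldots,v_k$, and move the origin to their centroid. Then
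\begin{align}
\Sigma=\sum_{j=0}^k\|v_j\|^2\leq\sum_{j=0}^k\|v_j-z\|^2\leq(k+1)\bar\rho^{\,2},\qquad\text{where}\quad\bar\rho^{\,2}=\frac1{k+1}\sum_{j=0}^k\rho_j^2.
\end{align}

Let $p_j$ be uniform on the facet of $T$ opposite to $v_j$, and put $m_j=\E\|p_j-v_j\|^2$. By radial projection of that facet and Jensen's inequality, the fraction of the full solid angle that $T$ occupies at $v_j$ is
\begin{align}
\phi_j=\frac{\vol(T)}{\omega_k}\,\E\|p_j-v_j\|^{-k}\geq\frac{\vol(T)}{\omega_k}\,m_j^{-k/2}.
\end{align}
The barycentric coordinates of $p_j$ satisfy $\E\lambda_i=1/k$ and $\E\lambda_i\lambda_l=(1+1\{i=l\})/(k(k+1))$. Consequently
\begin{align}
m_j=\frac{\Sigma}{k(k+1)}+\Big(1+\frac2k\Big)\|v_j\|^2,\qquad \sum_{j=0}^km_j=\Big(1+\frac3k\Big)\Sigma.
\end{align}
The geometric mean of $m_0,\ldots,m_k$ is thus at most $(1+3/k)\bar\rho^{\,2}$. The geometric mean of $w_0,\ldots,w_k$ is at least $(\bar\rho/\rho)^k$, because $e^{x-1}\geq x$. The inequality of arithmetic and geometric means now gives
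\begin{align}
\sum_{j=0}^kw_j\phi_j\geq\frac{(k+1)\vol(T)}{e^{3/2}\omega_k\rho^k}.
\end{align}
Sum this over the simplices that meet $\Omega$. The angle fractions at any one center add up to at most $1$.
\end{proof}

\subsection{Proof of the Lower Bound~\eqref{eq:coverlow}}
Let $k=\lfloor n/2\rfloor$ and $m=n-k$. For a large number $A$, take
\begin{align}
\cE=\{(x',x'')\in\R^k\times\R^m\colon\|x'\|^2/A^2+\|x''\|^2\leq1\},\qquad e^r=A^k. \label{eq:bad}
\end{align}
Suppose that unit balls with centers $(y_j',y_j'')$ cover $\cE$. For $l=0,\ldots,\lfloor k/3\rfloor$, put $\rho=e^{-l/k}$, so that $\rho^2>\frac12$. Consider the shell $\{e^{-1/k}A\rho<\|x'\|\leq A\rho\}$ in $\R^k$. These shells are disjoint, and there are at least $k/3$ of them. It suffices to show that each contains $y_j'$ for at least $kA^k/9$ indices $j$.

Let $\Omega$ consist of the points of the shell at distance more than $4$ from its boundary. For large $A$ we have $\vol(\Omega)\geq\frac12\omega_k(A\rho)^k$. Fix $x''$ with $\|x''\|^2=1-\rho^2$. The section of $\cE$ at $x''$ contains the shell. The nonempty sections of the unit balls have centers $y_j'$ and squared radii $\rho_j^2=1-\|x''-y_j''\|^2$. Those centered in the shell cover all points within distance $3$ of $\Omega$. With $\lambda=k/(2\rho^2)$, Lemma~\ref{lem:simplex} gives
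\begin{align}
\sum_{j\colon y_j'\text{ in the shell}}\exp\big(2\lambda\,x''\cdot y_j''-\lambda\|y_j''\|^2\big)\geq\frac{kA^k}{9}. \label{eq:shell}
\end{align}

Now let $x''$ be uniform on its sphere. A uniform unit vector $\xi\in\R^m$ satisfies $\E e^{\xi\cdot y}\leq e^{\|y\|^2/(2m)}$. Since $2\lambda(1-\rho^2)\leq k\leq m$, each term in~\eqref{eq:shell} has expectation at most $1$. So there are at least $kA^k/9$ terms. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
By Theorem~\ref{thm:converse}, a codebook of size $M$ with excess-distortion probability at most $\epsilon$ has $\be(\log M)\leq\epsilon$. Hence $\log M\geq L$. For the upper bound, the ellipsoid $\{\Psi_L\leq D\}$ has probability at least $1-\epsilon$. Its semiaxes, divided by $\sqrt D$, are at least $1$ and have product $e^L$. Cover it using~\eqref{eq:coverup}.

For~\eqref{eq:worst}, we may assume $n\geq2$. Let $\cE$ be as in~\eqref{eq:bad}, and let $X$ have $k$ variances equal to $A^2$ and $m$ variances equal to $1$. For $r=k\log A$ we get $\theta=1$ and $W_r\sim\chi_n^2$, and the density of $X$ is proportional to $e^{-\Psi_r/2}$. Choose $\epsilon=\PP[\chi_n^2>D]$. Then $L=r$, and $\epsilon=e^{-D/2+o(D)}$ as $D\to\infty$.

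Let $M=\mathsf N(\cE)-1$. By compactness, $\max_{x\in\cE}\min_j\|x-y_j\|$ is bounded away from $1$ over all codebooks of size $M$. So there is $\delta\in(0,\frac12)$ such that any $M$ unit balls miss a set $(1-2\delta)x+\delta\cE$ with $x\in\cE$. This set lies in $(1-\delta)\cE$. After scaling by $\sqrt D$, we see that any $M$ balls of radius $\sqrt D\geq1$ miss probability at least $c'e^{-(1-\delta)^2D/2}$, where $c'>0$ does not depend on $D$. This exceeds $\epsilon$ for large $D$. Hence $M^\star\geq\mathsf N(\cE)$, and~\eqref{eq:coverlow} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\subsection{Change of Measure}
In this appendix $n$ is large and constants depend only on $\eta$. Rescale so that $\tau=1$, and write $\Psi=\Psi_r$. Then $\theta\asymp1$ and $\tau_i\leq1$, and for each $i$ either $\tau_i=1$ or $b_i=1$. Call $i$ \emph{central} if $\sigma_i^2\in[\eta\theta,\theta/\eta]$. Central indices have $b_i\geq\eta$ and $\tau_i\geq c$. Thus $cn\leq D\leq n$.

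Put $\alpha=\frac1{2\theta}-\frac1{2\tau}$, and define a probability measure $\tilde P$ by
\begin{align}
dP=e^{-I}e^{-\alpha(\Psi-D)}d\tilde P,\qquad I=\alpha D+\frac12\sum_i\log(1-2\alpha d_i). \label{eq:tilt}
\end{align}
Here $|\alpha|\leq C$ and $|I|\leq Cn$. Under $\tilde P$, the variables $\sqrt{b_i}x_i$ are independent $\mathcal N(0,\tau_i)$. So $\Psi$ has mean $D$ and variance of order $n$, and its characteristic function is at most $(1+c\xi^2)^{-\eta n/4}$ in modulus. Fourier inversion, the central limit theorem and dominated convergence show that its density $\tilde f$ satisfies
\begin{align}
\tilde f\leq C/\sqrt n\ \text{ everywhere},\qquad \tilde f\geq c/\sqrt n\ \text{ on }[D-2,D+2]. \label{eq:local}
\end{align}

Let $H(x)=\sum_ib_i\bar b_ix_i^2$. Under $\tilde P$ it has the law of $\sum_i\bar b_iN_i^2$, with mean $\kappa$ and variance at most $2\kappa$. We use the standard Chernoff bound for $\Gamma=\sum_i(\beta_iN_i^2+\ell_iN_i)$ with $|\beta_i|\leq1$:
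\begin{align}
\PP[\Gamma-\E\Gamma\geq t]\leq\exp\big(-c\min(t,\,t^2/\operatorname{Var}\Gamma)\big),\qquad t>0. \label{eq:bern}
\end{align}

\subsection{Proof of~\eqref{eq:sharpconv}}
Fix a codeword $y$, and put $\Delta(x)=\|x-y\|^2$. With $h$ as in~\eqref{eq:h}, let $P^y$ have density proportional to $he^{-\Delta/2}$. Under $P^y$ we may write $x_i=\tau_iy_i+\sqrt{\tau_i}N_i$. The density of $\tilde P$ is proportional to $he^{-\Psi/2}$. As in Appendix~\ref{app:converse},
\begin{align}
\int he^{-\Delta/2}\,dx\leq\int he^{-\|x\|^2/2}\,dx=e^{-r}\int he^{-\Psi/2}\,dx.
\end{align}
Together with~\eqref{eq:tilt}, this gives
\begin{align}
dP\leq e^{-I-r}\exp\Big(-\frac{\Psi-D}{2\theta}+\frac{\Delta-D}2\Big)dP^y. \label{eq:Py}
\end{align}

Let $\cS=\{\Psi>D-1,\ H\leq(1+\eta/16)\kappa\}$. We claim that
\begin{align}
P(\cB(y)\cap\cS)\leq\frac{Ce^{-I-r}}{\sqrt{n\kappa}}\qquad\text{for every }y. \label{eq:oneball}
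\end{align}
The exponential factor in~\eqref{eq:Py} is bounded on the quadrant $\{\Psi>D-1,\ \Delta\leq D\}$, and it is summable over the unit squares of that quadrant. So~\eqref{eq:oneball} holds if, under $P^y$, the pair $(\Psi,\Delta)$ falls in each unit square with probability at most $C/\sqrt{n\kappa}$. It also holds if $P^y(\cB(y)\cap\cS)\leq1/n$.

Under $P^y$, the variance of $\xi(\Psi-\Delta)+\zeta\Delta$ is
\begin{align}
v(\xi,\zeta)=2\sum_i\tau_i^2(\zeta-\bar b_i\xi)^2+4\sum_i\tau_ib_i^2y_i^2\big(\xi-(1-\tau_i)\zeta\big)^2. \label{eq:var}
\end{align}
The covariance matrix $\mathsf K$ of $(\Psi,\Delta)$ has determinant $v(0,1)\min_\zeta v(1,\zeta)$, and $v(0,1)\geq cn$. For $|\beta|\leq2$,
\begin{align}
\big|\E e^{\mathrm i(\beta N_1^2+\ell N_1)}\big|=(1+4\beta^2)^{-1/4}\exp\Big(-\frac{\ell^2}{2(1+4\beta^2)}\Big)\leq e^{-c(2\beta^2+\ell^2)}.
\end{align}
So the characteristic function of $(\Psi,\Delta)$ is at most $e^{-c\,t\cdot\mathsf Kt}$ in modulus for $t\in[-1,1]^2$. Esseen's inequality~\cite[Lem. 7.17]{TV06} bounds the probability of any unit square by a constant times the integral of this modulus over $[-1,1]^2$. That probability is therefore at most $C/\sqrt{\det\mathsf K}$. Hence~\eqref{eq:oneball} holds whenever $\min_\zeta v(1,\zeta)\geq c\kappa$.

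Put $J=\sum_i\tau_ib_i^2y_i^2$. There are three cases.

\emph{a) At least $\kappa/2$ indices have $b_i\leq\eta/2$.} These indices have $\tau_i=1$ and $\bar b_i\geq1-\eta/2$, while central indices have $\bar b_i\leq1-\eta$. Any $\zeta$ is at distance at least $\eta/4$ from all the $\bar b_i$ in one of these two groups. So the first sum in $v(1,\zeta)$ is at least $c\kappa$.

\emph{b) $J\geq\eta\kappa/16$.} If $\zeta\geq1-\eta/2$, the central indices contribute at least $cn$ to the first sum in $v(1,\zeta)$. Otherwise $1-(1-\tau_i)\zeta\geq\eta/2$ for all $i$, and $v(1,\zeta)\geq\eta^2J\geq c\kappa$.

\emph{c) Neither condition holds.} Then $\sum_ib_i\bar b_i\geq\eta\kappa/4$. Consider $\Gamma=\Psi-H-\Delta=\sum_ib_i^2x_i^2-\Delta$. On $\cB(y)\cap\cS$ we have $\Gamma\geq-1-(1+\eta/16)\kappa$. Under $P^y$, the $i$th summand of $\Gamma$ is
\begin{align}
b_i^2y_i^2+2b_i^2y_iN_i-(1-b_i^2)N_i^2\ \ \text{ if }\tau_i=1,\qquad (2\tau_i-1)y_i^2+2\sqrt{\tau_i}y_iN_i\ \ \text{ if }b_i=1.
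\end{align}
Therefore $\E\Gamma\leq J-\sum_i\bar b_i(1+b_i)\leq-(1+3\eta/16)\kappa$ and $\operatorname{Var}\Gamma\leq C\kappa$. By~\eqref{eq:bern}, $P^y(\cB(y)\cap\cS)\leq e^{-c\kappa}\leq1/n$.

This proves~\eqref{eq:oneball}. Now let $\cA$ be a union of $M\leq\delta\sqrt\kappa e^r$ balls, where $\delta\leq1$. By~\eqref{eq:Py},
\begin{align}
P(\cA\cap\{\Psi>D+\log^2n\})\leq\sqrt n\,e^{-I-c\log^2n}.
\end{align}
By~\eqref{eq:tilt} and~\eqref{eq:bern},
\begin{align}
P(\{D-1<\Psi\leq D+\log^2n\}\setminus\cS)\leq e^{-I+C\log^2n-c\kappa}.
\end{align}
Both bounds are $o(e^{-I}/\sqrt n)$, since $\kappa\geq\log^3n$. Adding~\eqref{eq:oneball} over the codewords gives
\begin{align}
P(\cA)\leq P(\Psi\leq D-1)+(C\delta+o(1))\,e^{-I}/\sqrt n.
\end{align}
By~\eqref{eq:tilt} and~\eqref{eq:local}, $P(D-1<\Psi\leq D)\geq ce^{-I}/\sqrt n$. For small $\delta$, it follows that $\sup_{\cA}P(\cA)<P(\Psi\leq D)$. \qed

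\subsection{Proof of~\eqref{eq:sharpach} and~\eqref{eq:sharp}}
Draw $M\geq K\sqrt\kappa e^r$ independent codewords from the mixture $\Pi$ of Lemma~\ref{lem:ball}, with $\varphi(t)=\sqrt\kappa/(\pi(1+\kappa t^2))$. Let $x$ satisfy $t=D-\Psi(x)>0$, so that $q=t+H(x)$. This point is left uncovered with probability at most $e^{-\Lambda}$, where
\begin{align}
\Lambda=M\,\Pi(\cB(x))\geq cK\,\frac{\exp(\kappa t/(50q))}{1+\kappa\log^2(q/\kappa)}. \label{eq:Lambda}
\end{align}

Put $u=|H(x)-\kappa|/\sqrt\kappa$ and $C_1=|\alpha|+1$. We claim that, for each $\delta\in(0,1)$ and all sufficiently large $K$ and $n$,
\begin{align}
e^{-\Lambda}\leq e^{-n^2}+\delta e^{u-C_1t}. \label{eq:miss}
\end{align}
This is trivial unless $u\leq C_1t+\log(1/\delta)$. In that case $|q-\kappa|\leq C_2\sqrt\kappa(1+t)$, where $C_2$ depends only on $\eta$ and $\delta$.
\begin{itemize}
\item Suppose $C_2(1+t)\leq\sqrt\kappa/2$. Then~\eqref{eq:Lambda} gives $\Lambda\geq cKe^{t/75}/(1+4C_2^2(1+t)^2)$. For large $K$, this is at least $C_1t+\log(1/\delta)$.
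\item Suppose $C_2(1+t)>\sqrt\kappa/2$. For large $n$ we then have $t\geq1$ and $q\leq6C_2\sqrt\kappa\,t$, and both $q$ and $\kappa$ lie in $[1,n]$. Hence $\Lambda\geq cKe^{\sqrt\kappa/(300C_2)}/(1+n\log^2n)\geq n^2$, because $\kappa\geq\log^3n$.
\end{itemize}
This proves~\eqref{eq:miss}.

Each of the two factors $e^{\pm(H-\kappa)/\sqrt\kappa}$ has bounded expectation under $\tilde P$. Tilting $\tilde P$ by either factor keeps the coordinates independent centered Gaussians, and changes their variances by a factor of at most $2$. So the density of $\Psi$ is still at most $C/\sqrt n$ after the tilt. Using~\eqref{eq:tilt}, we obtain
\begin{align}
\int_{t>0}e^{u-C_1t}dP\leq e^{-I}\int_{t>0}e^{u-t}d\tilde P\leq Ce^{-I}/\sqrt n.
\end{align}
Some codebook therefore has excess-distortion probability at most $P(\Psi>D)+e^{-n^2}+C\delta e^{-I}/\sqrt n$.

Since $c\leq D(1-e^{-2/n})\leq2$, the bound~\eqref{eq:local} gives $P(e^{-2/n}D<\Psi\leq D)\geq ce^{-I}/\sqrt n$. For small $\delta$ and large $n$, the excess-distortion probability is thus at most $P(\Psi>e^{-2/n}D)$. Lemma~\ref{lem:shift} applies because $r\geq\kappa/2\geq1$, and it gives~\eqref{eq:sharpach}.

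For~\eqref{eq:sharp}, note that $L>0$, so $\be(L)=\epsilon$. Use the converse at $r=L$ and the codebook just constructed at $r=L+1$. Since $b_i\leq1$, we have $\kappa(L)\leq\kappa(L+1)\leq\kappa(L)+2$. \qed

\section{Proofs for the Gauss-Markov Source}\label{app:GM}

\subsection{Eigenvalues and Quantiles}
The inverse covariance of $(U_1,\ldots,U_n)$, multiplied by $\sigma^2$, is the tridiagonal Toeplitz matrix with entries $-a,\,1+a^2,\,-a$, with $a^2$ subtracted from its last diagonal entry. Its determinant is $1$. As in~\cite{TK21}, interlacing gives
\begin{align}
\sigma_i^2\geq S\Big(\frac{i\pi}{n+1}\Big)\quad(i\geq1),\qquad \sigma_i^2\leq S\Big(\frac{(i-1)\pi}{n+1}\Big)\quad(i\geq2). \label{eq:interlace}
\end{align}
Hence every bounded monotone function $F$ on $[S(\pi),\infty]$ satisfies
\begin{align}
\Big|\sum_iF(\sigma_i^2)-n\av{F(S)}\Big|\leq C\sup|F|. \label{eq:sum}
\end{align}
Since $\prod_i\sigma_i^2=\sigma^{2n}$, equation~\eqref{eq:water} reads $r=\frac12\sum_i\log(\sigma^2/d_i)$. Uniformly for $\theta$ in a compact subset of $(0,\infty)$, we get
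\begin{align}
r=n\mathsf R(\theta)+O(1),\qquad \kappa=n\av{(1-\theta/S)^+}+O(1). \label{eq:rk}
\end{align}
For $\theta<\tmax$, let $m(\theta)=\av{1\{S>\theta\}}>0$. Differentiation gives
\begin{align}
\mathsf D'(\theta)=m(\theta),\qquad \mathsf R'(\theta)=-\frac{m(\theta)}{2\theta},\qquad \frac{d}{d\theta}\av{S_\theta^2}=2\theta\,m(\theta). \label{eq:deriv}
\end{align}

Suppose that $d$ is fixed and $\theta$ stays in a compact subset of $(0,\tmax)$. Then $r$ is $\eta$-regular for a fixed $\eta$ and all large $n$. Indeed, condition 1) follows from~\eqref{eq:interlace}, and $\kappa\asymp n$ by~\eqref{eq:rk}. Condition 2) follows from $\kappa\tau\leq nd\leq n\tau$.

We use the following form of Cram\'er's theorem~\cite[Lem. 2.3]{SS91}. Let $Y$ have mean $0$ and variance $1$, and let its $j$th cumulant be at most $j!/B^{j-2}$ in modulus for all $j\geq3$, with $B$ large. Then $\PP[\pm Y>x]=Q(x)\exp(O((1+x^3)/B))$ for $0\leq x\leq cB$.

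The $j$th cumulant of $W_r$ is $2^{j-1}(j-1)!\sum_id_i^j$. So the theorem applies with $B\asymp\sqrt n$ when $\theta$ stays in a compact subset of $(0,\infty)$. Invert it using $-(\log Q)'(x)\asymp1+x$ for $x\geq0$, and apply~\eqref{eq:sum}. The level that $W_r$ exceeds with probability $Q(z)$ is then
\begin{align}
n\mathsf D(\theta)+z\sqrt{2n\av{S_\theta^2}}+O(1+z^2),\qquad|z|\leq c\sqrt n. \label{eq:quantile}
\end{align}

\subsection{Proof of Theorem~\ref{thm:moderate}}
Let $\mathsf D(\theta_0)=d$. The water level $\theta$ of $L$ is the one at which the quantile~\eqref{eq:quantile} equals $nd$. The quantile increases with $\theta$. So for small $c$ and large $n$, the level $\theta$ lies in a fixed compact neighborhood of $\theta_0$ inside $(0,\tmax)$. It follows that $\mathsf D(\theta)-d=O((1+|z|)/\sqrt n)$. By~\eqref{eq:deriv}, $\av{S_\theta^2}$ is a Lipschitz function of $\mathsf D(\theta)$. Therefore
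\begin{align}
n\mathsf D(\theta)=nd-2\theta_0z\sqrt{n\V_U(d)}+O(1+z^2). \label{eq:Dtheta}
\end{align}
Also by~\eqref{eq:deriv}, $\R_U$ has a Lipschitz derivative near $d$, and $\R_U'(d)=-1/(2\theta_0)$. Hence
\begin{align}
L=n\R_U(\mathsf D(\theta))+O(1)=n\R_U(d)+z\sqrt{n\V_U(d)}+O(1+z^2).
\end{align}
Both $L$ and $L+1$ are regular with $\kappa\asymp n$, so~\eqref{eq:sharp} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:large}}
The maximizer in~\eqref{eq:exponent} solves $\av{S_\theta/(1-2\alpha^\star S_\theta)}=d$. A solution exists because $m(\theta)>0$. Its sign is that of $d-\mathsf D(\theta)$, which is the sign of $R-\R_U(d)$. The left side of the equation is locally Lipschitz in $\theta$ and has positive derivative in $\alpha^\star$. So $\alpha^\star$ and $\varrho$ are locally Lipschitz in $R$. By~\eqref{eq:deriv},
\begin{align}
\frac{\partial E}{\partial R}=\frac{-\alpha^\star m(\theta)/(1-2\alpha^\star\theta)}{-m(\theta)/(2\theta)}=\varrho.
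\end{align}

By Theorem~\ref{thm:sharp}, $\epsilon_n^\star$ lies between two values $\be(r)$ with $r=nR-\frac12\log n+O(1)$. Fix such an $r$. By~\eqref{eq:tau}, the $\alpha$ in~\eqref{eq:tilt} maximizes the expression defining $I$. By regularity, $1-2\alpha\theta$ is bounded away from $0$ and $\infty$. So~\eqref{eq:sum} and~\eqref{eq:rk} give $\alpha\to\alpha^\star$ and
\begin{align}
I=nE\Big(R-\frac{\log n}{2n}+O\Big(\frac1n\Big),d\Big)+O(1)=nE(R,d)-\frac\varrho2\log n+O(1).
\end{align}
Finally, \eqref{eq:tilt} and~\eqref{eq:local} show that $\be(r)\asymp e^{-I}/\sqrt n$ if $\alpha^\star>0$, and that $1-\be(r)\asymp e^{-I}/\sqrt n$ if $\alpha^\star<0$. \qed

\subsection{Proof of Theorem~\ref{thm:dmax}}
First let $d=\dmax$ and $\epsilon<\frac12$. By~\eqref{eq:quantile}, the water level of $L$ lies in $(\tmax/2,\tmax)$ for large $n$. The derivation of~\eqref{eq:Dtheta} applies with $\theta_0=\tmax$, and it gives
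\begin{align}
x=\frac{\dmax-\mathsf D(\theta)}{2\tmax}=\frac u{\sqrt n}+O\Big(\frac1n\Big).
\end{align}
Write $\theta=S(w_0)$. From $\tmax/S(w)=1+\gamma w^2+O(w^4)$, we get $x=\gamma w_0^3/(3\pi)+O(w_0^5)$. By~\eqref{eq:deriv},
\begin{align}
\frac{d\mathsf R}{dx}=\frac{\tmax}\theta=1+(9\pi^2\gamma)^{1/3}x^{2/3}+O(x^{4/3}).
\end{align}
Integrate this from $\mathsf R(\tmax)=\log a$ and use~\eqref{eq:rk}. The result is
\begin{align}
L=n\log a+u\sqrt n+\tfrac35(9\pi^2\gamma)^{1/3}u^{5/3}n^{1/6}+O(1).
\end{align}
At both $r=L$ and $r=L+1$, we have $\kappa\asymp nx\asymp\sqrt n$ and $\sum_id_i=nd+O(\sqrt n)$. The sum in~\eqref{eq:tau} equals $\sum_id_i$ at $\tau=\theta$, and it moves by order $n$ when $\tau$ is doubled or halved. Hence $\tau/\theta\in[\frac12,2]$. Both rates are therefore regular, and~\eqref{eq:sharp} gives the first case.

In the other three cases, let $\ell_n$ be $1$, $\sqrt n$ and $n$, in the order in which they are listed. By~\eqref{eq:interlace}, only $\sigma_1^2$ can exceed $\tmax$. Then~\eqref{eq:rk} at $\theta=\tmax$ gives $\sigma_1\asymp a^n$. So we must show that $M^\star\asymp\sigma_1/\sqrt{\ell_n}$.

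Fix $j\geq1$, and let $T\geq0$ be a function of $X_1,\ldots,X_j$. For each fixed $i\geq2$ we have $\sigma_i^2\to\tmax$. The Berry--Esseen theorem and~\eqref{eq:sum} give
\begin{align}
\PP\Big[T+\sum_{i>j}X_i^2>nd\Big]=\E\,Q\left(\frac{n(d-\dmax)+j\tmax-T}{\sqrt{2n\av{S^2}}}\right)+O\Big(\frac1{\sqrt n}\Big). \label{eq:BE}
\end{align}
The implied constant depends on neither $T$ nor $j$ once $n\geq n_0(j)$.

For the converse, take $\theta=K\ell_n$ with $K$ a large constant. Then $e^r=\sigma_1/\sqrt{K\ell_n}$, and $\be(r)$ is given by~\eqref{eq:BE} with $j=1$ and $T=K\ell_nX_1^2/\sigma_1^2$. In the last two cases, its limit in $n$ tends to $1$ as $K\to\infty$. When $\ell_n=1$, it is at least $\frac12+(cK-C)/\sqrt n$ for large $n$. In each case $\be(r)>\epsilon$, and Theorem~\ref{thm:converse} gives $M^\star>e^r$.

For achievability, recall that $\mathcal N(0,s^2)$ has a $k$-level quantizer with mean squared error at most $Cs^2/k^2$~\cite[Sec. 6]{GL00}. For fixed $j$ and $K$, we can therefore quantize $X_1,\ldots,X_j$ with $O(\sigma_1/\sqrt{\ell_n})$ codewords so that the squared error $T$ has $\E T\leq\ell_n/K$. Reproduce the other coordinates by zero. We bound~\eqref{eq:BE} by Markov's inequality when $d>\dmax$, and by $|Q'|\leq1$ when $d=\dmax$:
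\begin{itemize}
\item if $\ell_n=n$ and $j=1$, it is at most $C/K+o(1)$;
\item if $\ell_n=\sqrt n$ and $j=1$, it is at most $\frac12+C/K+o(1)$;
\item if $\ell_n=K=1$, it is at most $\frac12+(C-cj)/\sqrt n$ for large $n$.
\end{itemize}
For large $K$ or $j$, respectively, these bounds are eventually below $\epsilon$. \qed

\end{document}
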